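\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\cor}{cor}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Bockstein maps and right exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $p$-cohomologically finite profinite group, and let $G/N$ be a finitely generated pro-$p$ quotient. Using a descent spectral sequence, Lam, Liu, Sharifi, Wake, and Wang identified the augmentation-graded pieces of the top Iwasawa cohomology group of $N$ with the cokernels of generalized Bockstein maps. We deduce their theorem, under fewer hypotheses, from the right exactness of cohomology in top degree. The proof uses no spectral sequences, group homology, or derived categories. We also give short cochain proofs of their two principal results on Massey products.
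\end{abstract}

\section{Introduction}

This note is concerned with one question:
\begin{quote}
\emph{How much homological algebra does it take to recover the top cohomology of a normal subgroup, layer by layer, from the cohomology of the whole group?}
\end{quote}

The layers are the graded pieces for the augmentation ideal of the quotient group. Sharifi \cite{Sh} described them by Massey products for Kummer towers in Iwasawa theory. Lam, Liu, Sharifi, Wake, and Wang \cite{LLSWW} then treated finitely generated pro-$p$ quotients in general, showing that each layer is the cokernel of a connecting homomorphism. Their work has since been applied to $\lambda$-invariants by Qi \cite{Qi} and to fine Selmer groups by Ray and Sujatha \cite{RS}.

In Section \ref{sec:bock}, we prove this main theorem of \cite{LLSWW} from three textbook facts: the long exact sequence, passage to inverse limits, and Shapiro's lemma. Section \ref{sec:massey} is a supplement, not needed for that proof, which treats the other two lettered theorems of \cite{LLSWW}. We keep their lettering in the overview that follows.

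\subsection{The augmentation filtration} \label{intro:A}

Let $G$ be a profinite group of $p$-cohomological dimension $d \ge 1$. Assume that $G$ is \emph{$p$-cohomologically finite}: that is, $d$ is finite, and so are the cohomology groups of every finite $G$-module of $p$-power order. Let $H = G/N$ be a topologically finitely generated pro-$p$ quotient. Let $R$ be a complete commutative local Noetherian $\zp$-algebra with finite residue field, and let $T$ be a finitely generated $R$-module with a continuous $R$-linear $G$-action. Write $I$ for the augmentation ideal of $\Omega = R\ps{H}$. The \emph{Iwasawa cohomology group}
$$
	H^d_{\Iw}(N,T) = \varprojlim_U H^d(U,T)
$$
is the limit under corestriction over the open normal subgroups $U$ of $G$ containing $N$. Conjugation makes it a left $\Omega$-module.

Let $n \ge 1$. If $\Omega/I^n$ or $T$ is $R$-flat, then the sequence
\begin{equation} \label{augseq}
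	0 \to T \otimes_R I^n/I^{n+1} \to T \otimes_R \Omega/I^{n+1} \to T \otimes_R \Omega/I^n \to 0
\end{equation}
is exact, and its connecting homomorphism is the \emph{generalized Bockstein map}
$$
	\Psi^{(n)} \colon H^{d-1}(G,T \otimes_R \Omega/I^n) \to H^d(G,T \otimes_R I^n/I^{n+1}) \cong H^d(G,T) \otimes_R I^n/I^{n+1}.
$$
The last identification will be justified along the way.

\begin{thmA}
	If $\Omega/I^n$ or $T$ is $R$-flat, then there is a canonical isomorphism of $R$-modules
	$$
		\frac{I^nH^d_{\Iw}(N,T)}{I^{n+1}H^d_{\Iw}(N,T)} \cong \frac{H^d(G,T) \otimes_R I^n/I^{n+1}}{\image \Psi^{(n)}}.
	$$
\end{thmA}

This contains \cite[Theorem 2.2.4]{LLSWW}, the precise form of their Theorem A. All of our hypotheses, cohomological finiteness included, are in force there. That theorem further requires that $H$ be $p$-adic analytic or that $T$ have a finite resolution by $R\ps{G}$-modules that are free of finite rank over $R$. We need neither condition.

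The original proof starts from the descent spectral sequence of Fukaya--Kato \cite{FK} and Lim--Sharifi \cite{LS}, which is the source of the extra requirement. It compares $\Psi^{(n)}$ with a connecting map in $H$-homology, by way of two lemmas on derived functors and edge maps, and then computes the cokernel of the latter map. We use instead a single formula,
\begin{equation} \label{key}
	H^d(G,T \otimes_R M) \cong H^d_{\Iw}(N,T) \otimes_{\Omega} M,
\end{equation}
for finitely presented $\Omega$-modules $M$. For $M = \Omega$ it is Shapiro's lemma, and it follows in general since both sides are right exact. Theorem A is then the end of the long exact sequence of \eqref{augseq}.

The ingredients are not new. The passage from $\Omega$ to $M$ is the argument of Eilenberg \cite{Ei} and Watts \cite{Wa}. Formula \eqref{key} is the top-degree part of the derived base change theorem \cite[Proposition 1.6.5]{FK} when that theorem applies, and such formulas are familiar in Iwasawa theory. The closest work in spirit is that of Macias Castillo and Sano \cite[Appendix A]{MS}. They study generalized Bockstein maps for an abstract complex and compare them with the derived Bockstein maps of Nekov\'a\v{r} \cite[Chapter 11]{Ne} and Sano \cite[Section 2]{Sa}, whose cokernels also govern the structure of top cohomology. For a complex of projective modules ending in degree $d$, the analogue of Theorem A follows formally from the long exact sequence, and we claim no priority for that step. To pass from that analogue to Theorem A, one must still produce such a complex and compare its reductions with cochain complexes, which is derived base change again. Our simplification is to bypass this: only \eqref{key} is needed, and it has a direct proof in full generality.

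\subsection{Massey products}

For the next two results, $G$ is an arbitrary profinite group. The definitions are recalled in Section \ref{sec:massey}. In the first, $R = \zp$, and $\Psi^{(n)}$ denotes the connecting map of \eqref{augseq} from degree $1$ to degree $2$.

\begin{thmB}
	Let $(\chi,\psi) \colon H \to \zp^2$ be an isomorphism, and let $1+x, 1+y \in \Omega$ be the group elements corresponding to the standard basis. Let $f \colon G \to T \otimes_{\zp} \Omega/I^n$ be a continuous $1$-cocycle, with reduction $\lambda \colon G \to T$ modulo $I$. For all $a,b \ge 0$ with $a+b = n$, the cocycle $f$ determines a proper defining system $\rho_{a,b}$ for $(\chi^{(a)},\lambda,\psi^{(b)})$, and
	$$
		\Psi^{(n)}([f]) = \sum_{a+b=n} (\chi^{(a)},\lambda,\psi^{(b)})_{\rho_{a,b}} \otimes x^a(-y)^b.
	$$
\end{thmB}

The formula appears in \cite{LLSWW} with $y$ in place of $-y$; see Remark \ref{sign}.

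\begin{thmC}
	If $p$ is odd and $G$ has the $p$-cyclic Massey vanishing property, then each defined Massey triple product of classes in $H^1(G,\fp)$ contains zero.
\end{thmC}

As explained in \cite{LLSWW}, Theorem C yields the odd case of the theorem of Efrat--Matzri \cite{EM} and Min\'a\v{c}--T\^an \cite{MT} on absolute Galois groups. For a product $(\chi,\lambda,\psi)$, the idea of applying the hypothesis to $\chi$, $\psi$, and $\chi+\psi$ is taken from \cite{LLSWW}, and Matzri \cite{Ma} had earlier reduced to products with a repeated entry. We replace the diagram chase of \cite{LLSWW} by a polarization identity.

\section{Cokernels of generalized Bockstein maps} \label{sec:bock}

In this section, we prove Theorem A. We keep the notation of Section \ref{intro:A} and also write
\begin{itemize}
	\item $\mathfrak{m}$ for the maximal ideal of $R$,
	\item $A$ for $H^d_{\Iw}(N,T)$, and $\cor \colon A \to H^d(G,T)$ for the projection,
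	\item $\iota$ for the continuous $R$-linear anti-automorphism of $\Omega$ that inverts group elements.
\end{itemize}
We make $A$ a right $\Omega$-module by $a\omega = \iota(\omega)a$. Since $\iota(I) = I$, we have $AI^m = I^mA$ for all $m$.

\subsection{Continuous cohomology}

By a \emph{compact $G$-module}, we mean the inverse limit of a sequence of finite $G$-modules of $p$-power order. A closed submodule of such a module is again one. A finitely presented left $\Omega$-module $M$ has a canonical compact topology, and $T \otimes_R M$ with the diagonal action is then a compact $G$-module. (As $T$ is finitely presented over $R$, this is also the completed tensor product.) All cochains are continuous.

We use the following three facts, which hold for every profinite group $G$.
\begin{enumerate}
	\item[(i)] A short exact sequence of compact $G$-modules has a continuous set-theoretic section, and so gives a long exact sequence in cohomology \cite[Lemma 2.7.2]{NSW}.
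	\item[(ii)] (Tate) Let $X = \varprojlim_k X_k$ for a sequence of finite $G$-modules whose cohomology groups are finite. Then $H^i(G,X) \cong \varprojlim_k H^i(G,X_k)$ for all $i$ \cite[Corollary 2.7.6]{NSW}.
	\item[(iii)] (Shapiro) For a finite $G$-module $X$ and an open normal subgroup $U$, there are isomorphisms $H^i(U,X) \cong H^i(G,X \otimes_{\Z} \Z[G/U])$, natural in $X$. Corestriction from $U'$ to $U$ corresponds to the projection $\Z[G/U'] \to \Z[G/U]$, and conjugation by $\sigma \in G/U$ corresponds to right multiplication by $\sigma^{-1}$ \cite[Propositions 1.6.4 and 1.6.5]{NSW}.
\end{enumerate}

These give the usual description of Iwasawa cohomology. Set $T_k = T/\mathfrak{m}^kT$, and choose a descending cofinal sequence $(U_k)$ of open normal subgroups containing $N$, as we may since $H$ is finitely generated. The groups $H^i(U_j,T_k)$ are finite by (iii). Applying (ii), (iii), and (ii) in turn, we obtain
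\begin{equation} \label{shapiro}
	A \cong \varprojlim_k H^d(U_k,T_k) \cong \varprojlim_k H^d(G,T_k \otimes_R R[G/U_k]) \cong H^d(G,T \otimes_R \Omega).
\end{equation}
By (iii), the right action on $A$ is thereby induced by right multiplication on $\Omega$, and $\cor$ is induced by the augmentation $\Omega \to R$.

\subsection{Cohomology in top degree}

Let $M$ be a finitely presented left $\Omega$-module. For $m \in M$, let $r_m \colon \Omega \to M$ be the map $\omega \mapsto \omega m$. It is $G$-equivariant and additive in $m$, and $r_{\omega m} = r_m \circ r_{\omega}$. By \eqref{shapiro}, we therefore have an $R$-linear map
$$
	\mu_M \colon A \otimes_{\Omega} M \to H^d(G,T \otimes_R M), \qquad a \otimes m \mapsto (1 \otimes r_m)_*(a),
$$
which is natural in $M$.

\begin{proposition} \label{basechange}
	The map $\mu_M$ is an isomorphism.
\end{proposition}

\begin{proof}
	By (ii), the functor $H^{d+1}(G,\,\cdot\,)$ vanishes on compact $G$-modules, so $H^d(G,\,\cdot\,)$ is right exact on them by (i). Hence both the source and the target of $\mu$ carry a presentation $\Omega^t \to \Omega^s \to M \to 0$ to an exact sequence. Now $\mu_{\Omega}$ is the isomorphism \eqref{shapiro}. Thus $\mu_{\Omega^t}$ and $\mu_{\Omega^s}$ are isomorphisms, and so is the induced map $\mu_M$ on cokernels.
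\end{proof}

The ring $\Omega$ need not be Noetherian, so we check that the proposition applies to the modules of interest.

\begin{lemma} \label{finpres}
	For $m \ge 1$, the left $\Omega$-modules $\Omega/I^m$ and $I^m/I^{m+1}$ are finitely presented.
\end{lemma}

\begin{proof}
	Let $h_1, \ldots, h_r$ generate $H$ topologically, and set $x_i = [h_i]-1$. The left ideal $J = \sum_i \Omega x_i \subseteq I$ is compact. The stabilizer in $H$ of $1 \in \Omega/J$ is closed and contains each $h_i$, so $J$ contains $[h]-1$ for all $h \in H$. Thus $J = I$. Then $I^{m+1} = \sum_i I^mx_i$, so by induction each $I^m$ is a finitely generated left ideal, and $\Omega/I^m$ is finitely presented. Finally, $I^m/I^{m+1}$ is finitely generated over the Noetherian ring $R = \Omega/I$, so it is the cokernel of a map between finite direct sums of copies of $\Omega/I$.
\end{proof}

For $M = R$, Proposition \ref{basechange} says that $\cor$ induces $A \otimes_{\Omega} R \cong H^d(G,T)$. For $M = I^n/I^{n+1}$, it then gives
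\begin{equation} \label{target}
	H^d(G,T) \otimes_R I^n/I^{n+1} \cong A \otimes_{\Omega} I^n/I^{n+1} \cong H^d(G,T \otimes_R I^n/I^{n+1}).
\end{equation}
The composite takes $c \otimes x$ to the image of $c$ under $t \mapsto t \otimes x$, so it is the natural map used to define $\Psi^{(n)}$. We can now prove Theorem A in an explicit form.

\begin{theorem} \label{main}
	If $\Omega/I^n$ or $T$ is $R$-flat, then $\cor(a) \otimes x \mapsto \iota(x)a$ induces an isomorphism of $R$-modules
	$$
		\frac{H^d(G,T) \otimes_R I^n/I^{n+1}}{\image \Psi^{(n)}} \xrightarrow{\ \sim\ } \frac{I^nA}{I^{n+1}A}.
	$$
\end{theorem}

\begin{proof}
	By Proposition \ref{basechange} and the naturality of $\mu$, the long exact sequence of \eqref{augseq} contains the segment
	$$
		H^{d-1}(G,T \otimes_R \Omega/I^n) \xrightarrow{\Psi^{(n)}} A \otimes_{\Omega} I^n/I^{n+1} \to A \otimes_{\Omega} \Omega/I^{n+1} = A/AI^{n+1}.
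	$$
	The second map takes $a \otimes x$ to $ax = \iota(x)a$, so its image is $AI^n/AI^{n+1} = I^nA/I^{n+1}A$. Under \eqref{target}, the element $a \otimes x$ corresponds to $\cor(a) \otimes x$.
\end{proof}

The isomorphism of \cite{LLSWW} is given by the same formula, as one sees from the proof of their Lemma 2.2.3.

\begin{remark}
	Cohomological finiteness is needed only for \eqref{shapiro}. Indeed, write a compact $G$-module as $X = \varprojlim_k X_k$, with $X_k$ finite and surjective transition maps. The maps between the groups $H^d(G,X_k)$ are then surjective, so $H^{d+1}(G,X) \cong \varprojlim^1_k H^d(G,X_k) = 0$ by the $\varprojlim^1$-sequence \cite[Theorem 2.7.5]{NSW}. Hence Theorem \ref{main} holds for every $G$ of $p$-cohomological dimension $d$, if one takes $H^d(G,T \otimes_R \Omega)$ as the definition of $A$.
\end{remark}

\section{Massey products} \label{sec:massey}

In this section, $G$ is any profinite group. The coboundary of a $1$-cochain $c$ is $dc(g,h) = c(g) + gc(h) - c(gh)$.

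\subsection{The bicyclic case}

We first recall the definition of a proper defining system from \cite[Sections 3.3 and 4.4]{LLSWW}. Let $\chi,\psi \colon G \to \zp$ be characters, let $\lambda \colon G \to T$ be a $1$-cocycle, and let $a+b = n \ge 1$. Let $u_m$ be the square matrix of size $m+1$ with ones just above the diagonal and zeros elsewhere. Consider
$$
	\rho = \begin{pmatrix} (1+u_a)^{\chi} & \kappa \\ 0 & (1+u_b)^{\psi} \end{pmatrix},
$$
where $\kappa \colon G \to M_{a+1,b+1}(T)$ is continuous with lower left entry $\lambda$. With $G$ acting on matrices entrywise, the failure of $\rho$ to be a cocycle is measured by
\begin{equation} \label{defect}
	(1+u_a)^{\chi(g)} \cdot g\kappa(h) + \kappa(g) \cdot (1+u_b)^{\psi(h)} - \kappa(gh).
\end{equation}
Suppose that \eqref{defect} vanishes outside its upper right corner. Then $\rho$, taken modulo that corner, is a \emph{proper defining system}, and the class in $H^2(G,T)$ of the corner entry of \eqref{defect} is the \emph{Massey product} $(\chi^{(a)},\lambda,\psi^{(b)})_{\rho}$. The corner entry of $\kappa$ contributes only its coboundary, so it may be chosen freely.

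\begin{proof}[Proof of Theorem B]
	Set $z = (1+y)^{-1}-1$, so that $\Omega = \zp\ps{x,z}$ and $z \equiv -y \bmod I^2$. An element $g \in G$ acts on $T \otimes_{\zp} \Omega = T\ps{x,z}$ by acting on coefficients and multiplying by $(1+x)^{\chi(g)}(1+z)^{-\psi(g)}$. Lift $f$ to a cochain $\tilde{f}$ valued in $T \otimes_{\zp} \Omega/I^{n+1}$. Then there are $2$-cocycles $c_{a,b}$ valued in $T$ with
	$$
		d\tilde{f} = \sum_{a+b=n} c_{a,b}\,x^az^b \quad \text{and} \quad \Psi^{(n)}([f]) = \sum_{a+b=n} [c_{a,b}] \otimes x^a(-y)^b.
	$$

	Fix $a$ and $b$. Identify $T\ps{x,z}/(x^{a+1},z^{b+1})$ with $M_{a+1,b+1}(T)$ by placing the coefficient of $x^iz^j$ in position $(a+1-i,j+1)$. Then $x$ acts as $u_a$ on the left, and $z$ acts as $u_b$ on the right. Let $\kappa(g)$ be the image of $(1+z)^{\psi(g)}\tilde{f}(g)$. Its lower left entry is $\lambda(g)$, and only its upper right entry depends on the lift. For this $\kappa$, the expression \eqref{defect} is term by term the image of $(1+z)^{\psi(gh)}d\tilde{f}(g,h)$. That image is $c_{a,b}(g,h)x^az^b$, which lies in the upper right corner. So $\kappa$ gives a proper defining system with Massey product $[c_{a,b}]$.
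\end{proof}

\begin{remark} \label{sign}
	The sign is already visible for $n = 1$, where the coefficient of $y$ is $\psi \cup \lambda = -\lambda \cup \psi$. It reflects the inverse $\theta(h)^{-1}$ in \cite[Lemma 4.1.1]{LLSWW}, which is not carried into the proof of their Lemma 4.4.1.
\end{remark}

\subsection{Vanishing of triple products}

Now let $p$ be odd, and let all cochains take values in $\fp$. Juxtaposition of cochains denotes their pointwise product.

The \emph{$p$-cyclic Massey vanishing property} asks that $(\alpha^{(p-1)},\lambda)$ vanish for some proper defining system whenever $\alpha,\lambda \in H^1(G,\fp)$ satisfy $\alpha \cup \lambda = 0$. Reading \eqref{defect} over $\fp$ with $(a,b) = (p-1,0)$, this means that there are cochains $\lambda_0 = \lambda, \lambda_1, \ldots, \lambda_{p-1}$ such that
\begin{equation} \label{cyclic}
	d\lambda_k = -\sum_{i=1}^k \binom{\alpha}{i} \cup \lambda_{k-i} \qquad (1 \le k \le p-1).
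\end{equation}
We shall use only $k = 1$ and $k = 2$. A defining system for a triple product $(\chi,\lambda,\psi)$ of characters is a pair $(u,w)$ of cochains with $du = -\chi \cup \lambda$ and $dw = -\lambda \cup \psi$. Its Massey product is the class of $\chi \cup w + u \cup \psi$.

\begin{proof}[Proof of Theorem C]
	Let $(u,w)$ be a defining system for $(\chi,\lambda,\psi)$. For a character $\alpha$ and a cochain $c$ with $dc = -\alpha \cup \lambda$, set
	$$
		q(\alpha,c) = \alpha \cup c + \binom{\alpha}{2} \cup \lambda.
	$$
	With $\lambda_1$ and $\lambda_2$ as in \eqref{cyclic}, the difference $c-\lambda_1$ is a character, and $q(\alpha,c) = \alpha \cup (c-\lambda_1) - d\lambda_2$. So $q(\alpha,c)$ is a cocycle with class in $\alpha \cup H^1(G,\fp)$.

	Since $d(\lambda\psi) = -\lambda \cup \psi - \psi \cup \lambda$, the cochain $v = \lambda\psi - w$ satisfies $dv = -\psi \cup \lambda$. Therefore
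	$$
		P = q(\chi+\psi,u+v) - q(\chi,u) - q(\psi,v) = \chi \cup v + \psi \cup u + (\chi\psi) \cup \lambda
	$$
	is a cocycle with class in $\chi \cup H^1(G,\fp) + H^1(G,\fp) \cup \psi$. On the other hand, multiplying $u(gh) = u(g)+u(h)+\chi(g)\lambda(h)$ by $\psi(gh) = \psi(g)+\psi(h)$ gives
	$$
		-d(u\psi) = u \cup \psi + \psi \cup u + (\chi\psi) \cup \lambda + \chi \cup (\lambda\psi) = P + \chi \cup w + u \cup \psi.
	$$
	The Massey product for $(u,w)$ is thus $-[P]$, which has the form $\chi \cup \xi + \nu \cup \psi$ for some characters $\xi$ and $\nu$. The defining system $(u-\nu,w-\xi)$ then has Massey product zero.
\end{proof}

\end{document}
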